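\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Degenerate Edge Bifurcation in the 1D Linearized Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the focusing Nonlinear Schr\"odinger Equation on the line with power $p$ near $3$, linearized about its soliton. Coles and Gustafson showed that the threshold resonances present at $p=3$ become eigenvalues on both sides of $p=3$. We give a short, self-contained proof. After a known Darboux transformation, the eigenvalue and the eigenfunction are both read off from the fixed point of one explicit map on scalar functions, and this map is constant when $p=3$. There is no singular operator to split, no Lyapunov--Schmidt reduction, and no numerical input.
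\end{abstract}

\section{Introduction}

The focusing Nonlinear Schr\"odinger Equation
\[
i\partial_t\psi=-\partial_x^2\psi-|\psi|^{p-1}\psi,\qquad x\in\R,
\qquad\qquad(\mathrm{NLS}_p)
\]
has a soliton for every $p>1$. To a first approximation, nearby solutions are governed by the spectrum of the operator obtained by linearizing about it. In the cubic case this operator has a resonance at each edge of its essential spectrum. Computations of Chang, Gustafson, Nakanishi and Tsai \cite{CGNT} indicated that each resonance moves into the spectral gap whether $p$ is raised or lowered, and Coles and Gustafson \cite{CG} proved this. Informally, their theorem says:

\bigskip
\noindent{\it if $|p-3|$ is small and nonzero, the linearization of \emph{(NLS$_p$)} at the soliton has a pair of imaginary eigenvalues which emerge from the cubic resonances and lie at a distance comparable to $(p-3)^4$ from the essential spectrum.}
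\bigskip

\noindent The precise version, with expansions of the eigenvalue and the eigenfunction, is Theorem~\ref{main} in Section~\ref{secmain}. These eigenvalues are an essential input to the asymptotic stability theorem of Cuccagna and Maeda \cite{CM1}.

The proof in \cite{CG} expands a Birman--Schwinger operator at the threshold and performs two nested Lyapunov--Schmidt reductions. The sign of the leading coefficient is found numerically. The simplest proof known to us is that of Cuccagna and Maeda \cite{CM1} (see also \cite[Section 2]{CM2}), who obtain this coefficient as a positive integral. They adapt a method devised by Martel \cite{Mar} for the cubic--quintic equation and also used by Rialland \cite{Ria}. The method has two stages. First, a Darboux identity from \cite[Section 3.4]{CGNT} leads to a system with small potentials. Second, this system is treated by the weak coupling theory of Simon \cite{Sim} and Melgaard \cite{Mel}. One factors the matrix potential to form a Birman--Schwinger operator, splits off its singular rank-one part, inverts the rest, solves a scalar equation for the eigenvalue, and then reconstructs the eigenfunction. For pure powers the first-order term of the scalar equation vanishes, so that equation must be expanded to second order.

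We keep the first stage, for which we include a short proof, and dispense with the second. Write the eigenvalue as $1-\alpha^2$. After one unknown is rescaled, the singular factor $1/\alpha$ of the Green's function occurs only in the ratio $(p-3)^2/\alpha$. We use the freedom to normalize the eigenfunction to eliminate this ratio. What remains is a regular equation $h=\Phi(p-3,h)$ for one scalar function, in which $\Phi(0,\cdot)$ is constant. It is solved by the implicit function theorem with the identity as derivative. Since $\alpha$ is by definition $(p-3)^2$ times a positive integral, its order, sign and leading coefficient require no calculation.

Section~\ref{secsetup} fixes notation and Section~\ref{prelim} contains three short lemmas. The theorem is stated and proved in Section~\ref{secmain}. Section~\ref{seccoef}, on which the proof does not depend, evaluates the leading coefficient and checks that our coefficients coincide with those of \cite{CG}.

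\section{Mathematical Setup}\label{secsetup}

Throughout, we write
\[
\eps:=p-3,\qquad b:=\frac{p-1}{2},\qquad \eta:=b-1=\frac{\eps}{2},
\]
\[
s:=\sech^2(bx),\qquad T:=\tanh(bx),\qquad s_0:=\sech^2x .
\]
The soliton is $Q_p(x)e^{it}$, where $Q_p^{p-1}=(1+b)s$. If $\psi=(Q_p+r)e^{it}$, then to first order in $r$ the vector $(r,\bar r)^T$ evolves under the generator $-i\mathcal L_p$, where
\[
\mathcal L_p:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\bigl(-\partial_x^2+1+V^{(p)}\bigr),\qquad
V^{(p)}:=-\frac12\begin{pmatrix}p+1&p-1\\p-1&p+1\end{pmatrix}Q_p^{p-1}.
\]
The essential spectrum of $\mathcal L_p$ is $(-\infty,-1]\cup[1,\infty)$. Exchanging the two components changes the sign of $\mathcal L_p$, so it is enough to look near the edge $1$.

For $u=(f+g,\,f-g)^T$, the equation $\mathcal L_pu=zu$ is equivalent to
\begin{equation}\label{fg}
L_+f=zg,\qquad L_-g=zf,
\end{equation}
where
\[
L_+:=-\partial_x^2+1-(1+b)(1+2b)s,\qquad L_-:=-\partial_x^2+1-(1+b)s .
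\]
When $p=3$ and $z=1$, the pair $f=1-2s_0$, $g=1$ solves \eqref{fg}. This gives the resonance
\[
u_0:=(2-2s_0,\,-2s_0)^T.
\]

The theorem of \cite{CG} is phrased in terms of a weighted eigenfunction. Let $V_0:=V^{(3)}$, which is $s_0$ times a constant negative definite matrix. For $0<\alpha<1$ let
\[
R^{(\alpha)}:=\begin{pmatrix}(-\partial_x^2+\alpha^2)^{-1}&0\\0&(-\partial_x^2+2-\alpha^2)^{-1}\end{pmatrix},\qquad
K_{\alpha,\eps}:=|V_0|^{\frac12}R^{(\alpha)}V^{(p)}|V_0|^{-\frac12}.
\]
If $u\in H^2$ and $\mathcal L_pu=(1-\alpha^2)u$, then $u=-R^{(\alpha)}V^{(p)}u$. Hence $w:=|V_0|^{\frac12}u$ solves
\begin{equation}\label{BS}
(K_{\alpha,\eps}+1)w=0 .
\end{equation}
We need \eqref{BS} only to state the result in its original form. We put $w_0:=|V_0|^{\frac12}u_0$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2=L^2(\R,\C^2)$.

\section{Some Preliminaries}\label{prelim}

Let $S:=\partial_x+T$ and $S^*:=-\partial_x+T$. Let $M_\pm$ be the operators obtained from $L_\pm$ on replacing $b$ by $-b$. In terms of $\eta=b-1$,
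\begin{equation}\label{M}
M_\pm=-\partial_x^2+1-\eta^2s\mp\eta b\,s .
\end{equation}
The following identities come from \cite[Section 3.4]{CGNT}. Their use in constructing eigenfunctions is due to Martel \cite{Mar}, who labels $M_\pm$ the other way round.

\begin{lemma}\label{darboux}
We have $L_-=S^*S$, $M_-=SS^*$ and $SL_+S^*=S^*M_+S$. Consequently
\[
L_-L_+(S^*)^2=(S^*)^2M_+M_- .
\]
\end{lemma}

\begin{proof}
The first two identities follow from $T'=bs$ and $T^2=1-s$. For the third, write $L_+=-\partial_x^2+W-3T'$ with $W:=1-(1+2b^2)s$. For smooth $F$ and $\phi$, the product rule gives
\begin{align*}
-S(S^*\phi)''&=\phi''''-T(T\phi)''-3(T'\phi')'-T'''\phi,\\
S(FS^*\phi)&=-(F\phi')'+\bigl((TF)'+T^2F\bigr)\phi .
\end{align*}
Adding these with $F=W-3T'$, we get
\[
SL_+S^*\phi=\phi''''-T(T\phi)''-(W\phi')'+\bigl(T^2W-3(TT')'\bigr)\phi+(TW-T^3-T'')'\phi .
\]
The last term vanishes because $T''=-2b^2sT$. The other terms are even in $b$. Replacing $b$ by $-b$ turns $S,L_+,S^*$ into $-S^*,M_+,-S$, so $SL_+S^*=S^*M_+S$. Multiplying this by $S^*$ on the left and on the right gives the final claim.
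\end{proof}

We now pass to unknowns in which the equation containing $-\partial_x^2+\alpha^2$ has a right side of order $\eta^2$.

\begin{lemma}\label{reduce}
Let $0<\alpha<1$ and $z=1-\alpha^2$. Suppose that $A,B\in H^6(\R)$ satisfy
\begin{equation}\label{AB}
\begin{aligned}
(-\partial_x^2+\alpha^2)A&=\eta^2s\,(A+B),\\
(-\partial_x^2+2-\alpha^2)B&=s\,(b^2A+\eta^2B).
\end{aligned}
\end{equation}
Define
\begin{equation}\label{defu}
\chi:=A-\frac{\eta}{b}B,\qquad f:=(S^*)^2\chi,\qquad g:=\frac1z L_+f,\qquad u:=\begin{pmatrix}f+g\\f-g\end{pmatrix}.
\end{equation}
Then $u\in H^2$ and $\mathcal L_pu=zu$.
\end{lemma}

\begin{proof}
By \eqref{AB}, the operator $-\partial_x^2+1-\eta^2s$ sends $A$ to $zA+\eta^2sB$ and sends $B$ to $-zB+b^2sA$. Hence, by \eqref{M},
\[
M_\pm\Bigl(A\pm\frac\eta bB\Bigr)=z\Bigl(A\mp\frac\eta bB\Bigr).
\]
Thus $M_+M_-\chi=z^2\chi$, and Lemma~\ref{darboux} gives $L_-L_+f=z^2f$. This is \eqref{fg}. Finally $f\in H^4$ and $g\in H^2$, because $T$ and its derivatives are bounded.
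\end{proof}

Let $X^k$ be the Banach space of real $C^k$ functions on $\R$ for which
\[
\|h\|_{X^k}:=\max_{0\le j\le k}\ \sup_{x\in\R}\ e^{-|x|/2}|h^{(j)}(x)|<\infty,
\]
and set
\[
(E_\kappa h)(x):=\int_\R e^{-\kappa|x-y|}s(y)h(y)\,dy .
\]
Note that $E_0h$ is the constant $\int sh$, and that $E_\kappa h=2\kappa(-\partial_x^2+\kappa^2)^{-1}(sh)$ for $\kappa>0$.

\begin{lemma}\label{analytic}
For $|\eps|<\frac14$ and $\kappa>-\frac12$, the operator $E_\kappa$ and the multiplications by $s$ and $T$ are bounded on $X^k$. They are analytic in $(\eps,\kappa)$ in operator norm.
\end{lemma}

\begin{proof}
Allow complex parameters with $|\eps|\le\frac14$ and $\operatorname{Re}\kappa>-\frac12$. Then $\operatorname{Re}b\ge\frac78$, so $|\cosh bx|\ge c\,e^{\operatorname{Re}b\,|x|}$ with a uniform $c>0$. Therefore
\begin{equation}\label{bounds}
|T^{(j)}(x)|\le C_j,\qquad |s^{(j)}(x)|\le C_je^{-7|x|/4}.
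\end{equation}
Also $|e^{-\kappa|x-y|}|\le e^{|x|/2}e^{|y|/2}$. Letting the derivatives of the convolution fall on $sh$, we obtain for $j\le k$
\[
|(E_\kappa h)^{(j)}(x)|\le C\|h\|_{X^k}\,e^{|x|/2}\int_\R e^{-3|y|/4}\,dy .
\]
So all three operators are uniformly bounded. For fixed $h$, $j$ and $x$, the values $(E_\kappa h)^{(j)}(x)$, $(sh)^{(j)}(x)$ and $(Th)^{(j)}(x)$ are holomorphic in the parameters. By Cauchy's estimates, the Taylor series converge in operator norm.
\end{proof}

\section{Bifurcation Analysis}\label{secmain}

We can now prove the theorem of Coles and Gustafson, with analytic dependence on $p$.

\begin{theorem}\label{main}
There are $\eps_0,C>0$ and analytic functions $\eps\mapsto\alpha\in\R$ and $\eps\mapsto w\in L^2$ on $[-\eps_0,\eps_0]$ such that the following holds for $0<|\eps|\le\eps_0$. We have $0<\alpha<1$, the pair $(\alpha,w)$ solves \eqref{BS}, and $|V_0|^{-\frac12}w\in H^2$ is an eigenfunction of $\mathcal L_p$ with eigenvalue $1-\alpha^2$. Moreover
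\begin{equation}\label{expansion}
|\alpha-\eps^2\alpha_2|<C|\eps|^3,\qquad
\|w-w_0-\eps w_1-\eps^2w_2\|_{L^2}<C|\eps|^3,
\end{equation}
where $\alpha_2>0$, $w_1$ and $w_2$ are specified below.
\end{theorem}

Let $G:=(-\partial_x^2+2)^{-1}$, which is convolution with the positive function $e^{-\sqrt2|x|}/(2\sqrt2)$. Then
\begin{equation}\label{alpha2}
h_0:=1+Gs_0>1,\qquad \alpha_2:=\frac18\int_\R s_0h_0>\frac14 .
\end{equation}
The functions $w_1,w_2$ are the coefficients of $\eps,\eps^2$ in the Taylor series of the explicit function $\|w_0\|^2\hat w/\langle w_0,\hat w\rangle$, where
\[
\hat w:=|V_0|^{\frac12}\begin{pmatrix}1+L_+\\1-L_+\end{pmatrix}(S^*)^2\hat\chi,\qquad
\hat\chi:=1-\frac{\eps(1+\eps)}{2+\eps}\,Gs-\frac{\eps^2}{8}\,|\cdot|*(s_0h_0).
\]

\begin{remark}
The generator $-i\mathcal L_p$ therefore has the eigenvalues $\pm i(1-\alpha^2)$ on both sides of $p=3$, at distance $\alpha_2^2\eps^4+O(|\eps|^5)$ from the thresholds. Formula \eqref{alpha2} is the one found in \cite{CM1,CM2}.
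\end{remark}

The idea of the proof is as follows. With $h=A+B$, the first equation of \eqref{AB} reads $A=\frac{\eta^2}{2\alpha}E_\alpha h$. The system is linear, so we may normalize its solution by $\int sh=2\alpha/\eta^2$. This has the form of the familiar weak coupling formula \cite{Sim}, but we impose it exactly. It expresses $\alpha$ in terms of $h$, and it removes $\alpha$ from the denominator.

\begin{proof}[Proof of Theorem~\ref{main}]
For $(\eps,h)$ near $(0,h_0)$ in $\R\times X^6$, define successively
\begin{equation}\label{map}
\alpha:=\frac{\eta^2}{2}\int sh,\quad \beta:=\sqrt{2-\alpha^2},\quad
A:=\frac{E_\alpha h}{\int sh},\quad
B:=\frac{E_\beta\bigl((1+\eps)A+\eta^2h\bigr)}{2\beta},
\end{equation}
and let $\Phi(\eps,h):=A+B$. Since $\int s_0h_0>0$, Lemma~\ref{analytic} shows that all these quantities are analytic in $(\eps,h)$, with $A,B\in X^6$.

At $\eps=0$ we have $\alpha=0$, $A=1$ and $B=Gs_0$, \emph{whatever $h$ is}. Thus $\Phi(0,\cdot)$ is the constant $h_0$. The analytic map $h-\Phi(\eps,h)$ therefore vanishes at $(0,h_0)$, and its derivative in $h$ there is the identity. By the analytic implicit function theorem in Banach spaces \cite[\S15]{Dei}, there is an analytic curve $h(\eps)\in X^6$ with
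\[
h(\eps)=\Phi(\eps,h(\eps)),\qquad h(0)=h_0 .
\]
Along this curve,
\[
\alpha=\frac{\eps^2}{8}\int s\,h(\eps)=\eps^2\alpha_2+O(|\eps|^3).
\]

Let $\eps\ne0$ be small, so that $0<\alpha<1$. Since $h=A+B$ and $1+\eps+\eta^2=b^2$, the definitions \eqref{map} say that
\[
A=(-\partial_x^2+\alpha^2)^{-1}\bigl[\eta^2s(A+B)\bigr],\qquad
B=(-\partial_x^2+2-\alpha^2)^{-1}\bigl[s(b^2A+\eta^2B)\bigr].
\]
Both brackets lie in $H^6$ by \eqref{bounds}. Hence $A,B\in H^6$, and they solve \eqref{AB}. By Lemma~\ref{reduce}, the function $u$ in \eqref{defu} lies in $H^2$ and satisfies $\mathcal L_pu=(1-\alpha^2)u$. So $w:=|V_0|^{\frac12}u$ solves \eqref{BS}.

By Lemma~\ref{analytic}, formula \eqref{defu} makes $u$ an analytic function of $\eps$ with values in $X^2\times X^2$, including at $\eps=0$. The entries of $|V_0|^{\frac12}$ are multiples of $\sech x$, so $w$ is analytic with values in $L^2$. At $\eps=0$ we have $\chi=1$, $f=1-2s_0$ and $g=1$, so $w=w_0$. In particular $u\ne0$ for small $\eps$.

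It remains to read off $w_1$ and $w_2$. Since $\alpha=O(\eps^2)$, \eqref{map} gives, in $X^6$,
\[
A=1-\frac{\eps^2}{8}\,|\cdot|*(s_0h_0)+O(|\eps|^3),\qquad B=(1+\eps)Gs+O(\eps^2).
\]
Hence $\chi=\hat\chi+O(|\eps|^3)$. As $z=1+O(\eps^4)$, it follows that $w=\hat w+O(|\eps|^3)$ in $L^2$. Multiplying $w$ by the analytic scalar $\|w_0\|^2/\langle w_0,w\rangle$ yields \eqref{expansion}.
\end{proof}

\section{Comments on the Coefficients}\label{seccoef}

The constant $\alpha_2$ has a closed form. The Fourier transform of $s_0$ is $\pi k/\sinh(\pi k/2)$, so Plancherel's theorem gives
\[
8\alpha_2=2+2\pi\int_0^\infty\frac{t^2\,dt}{(t^2+\frac12)\sinh^2\pi t}.
\]
Binet's second formula for $\log\Gamma$ \cite[\S12.32]{WW}, differentiated twice and integrated by parts, states that for $c>0$
\[
\sum_{n=0}^\infty\frac1{(n+c)^2}=\frac1c+\frac1{2c^2}+\frac\pi c\int_0^\infty\frac{t^2\,dt}{(t^2+c^2)\sinh^2\pi t}.
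\]
Taking $c=1/\sqrt2$, we find
\[
8\alpha_2=\sqrt2\,\Bigl(\sum_{n=0}^\infty\frac{1}{(n+1/\sqrt2)^2}-1\Bigr)\approx2.530,
\]
in agreement with the numerical value $\alpha_2\approx2.53/8$ in \cite{CG}.

In \cite{CG} the coefficients are described differently, and we end by checking that they are the same. Expand $V^{(p)}=\sum_{k\ge0}\eps^kV_k$ and, at the level of integral kernels, $R^{(\alpha)}=\sum_{j\ge-1}\alpha^jR_j$. The kernels of $R_{-1}$, $R_0$ and $R_1$ are
\[
\operatorname{diag}\bigl(\tfrac12,0\bigr),\qquad
\operatorname{diag}\Bigl(-\tfrac12|x-y|,\tfrac{1}{2\sqrt2}e^{-\sqrt2|x-y|}\Bigr),\qquad
\operatorname{diag}\bigl(\tfrac14|x-y|^2,0\bigr).
\]
Put
\[
K_{j,k}:=|V_0|^{\frac12}R_jV_k|V_0|^{-\frac12},\qquad N:=K_{0,0}+1,\qquad v:=|V_0|^{\frac12}(1,0)^T,
\]
and let $\overline P$ be the orthogonal projection onto $v^\perp$. Since $V_0=-|V_0|$, the operator $N$ is self-adjoint and $K_{-1,0}=-\frac12\langle v,\cdot\rangle v$. The formulas for $w_1,w_2,\alpha_2$ in \cite[Section 4]{CG} are the solved form of the relations
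\begin{equation}\label{rel}
\begin{aligned}
K_{-1,0}w_1+K_{-1,1}w_0&=0,\\
\overline P(Nw_1+K_{0,1}w_0)&=0,\\
K_{-1,0}w_2+\alpha_2Nw_0+K_{-1,1}w_1+K_{-1,2}w_0&=0,\\
\overline P(Nw_2+\alpha_2K_{1,0}w_0+K_{0,1}w_1+K_{0,2}w_0)&=0,
\end{aligned}
\end{equation}
under the normalization $w_1,w_2\perp w_0$.

\begin{proposition}
The coefficients in Theorem~\ref{main} are the unique solution of \eqref{rel} with $w_1,w_2\perp w_0$.
\end{proposition}

\begin{proof}
For complex $|\alpha|,|\eps|\le\frac14$, the kernel of $\alpha K_{\alpha,\eps}$ is $O(e^{-(|x|+|y|)/2})$ by \eqref{bounds}. So the series $\alpha K_{\alpha,\eps}=\sum\alpha^{j+1}\eps^kK_{j,k}$ converges in Hilbert--Schmidt norm near the origin. Also $\overline PK_{-1,k}=0$ for all $k$. The coefficients of $\eps$ and $\eps^2$ in $\alpha(K_{\alpha,\eps}+1)w=0$ and in $\overline P(K_{\alpha,\eps}+1)w=0$ then give \eqref{rel}. The orthogonality holds because $\langle w_0,w\rangle=\|w_0\|^2$.

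For uniqueness, first of $w_1$ and then of $(w_2,\alpha_2)$, it suffices to show that
\[
K_{-1,0}\zeta+\gamma Nw_0=0,\qquad \overline P(N\zeta+\gamma K_{1,0}w_0)=0,\qquad \zeta\perp w_0
\]
force $\gamma=0$ and $\zeta=0$. From $V_0u_0=-2(s_0'',\,s_0''-2s_0)^T$ and $\int s_0''=\int xs_0''=0$, we get
\[
\langle v,w_0\rangle=0,\qquad \langle w_0,K_{1,0}w_0\rangle=0,\qquad Nw_0=2v .
\]
Pairing the second equation with $w_0$ gives $\langle v,\zeta\rangle=0$. The first equation then gives $\gamma=0$, and so $N\zeta=cv$ for some constant $c$.

Thus $u:=|V_0|^{-\frac12}\zeta$ satisfies $u=(c,0)^T-R_0V_0u$. Here $(1+|x|)V_0u$ is integrable, and the first component of $V_0u$ has integral $-\langle v,\zeta\rangle=0$. Hence $u$ is a bounded solution of $\mathcal L_3u=u$, and by this equation its derivatives are bounded too.

For any such solution take $f,g$ as in \eqref{fg} and put $\phi:=Sg$. Lemma~\ref{darboux} gives $\phi=SL_+S^*\phi=S^*M_+S\phi$, and so
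\[
S\phi=M_-M_+S\phi=(1-\partial_x^2)^2S\phi .
\]
Being bounded, $S\phi$ is constant. If this constant is zero, then $\phi=0$, $f=S^*\phi=0$ and $g=L_+f=0$. The bounded solutions therefore form a one-dimensional space, spanned by $u_0$. So $\zeta$ is a multiple of $w_0$, and hence $\zeta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGNT}
S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai,
Spectra of linearized operators for NLS solitary waves,
\emph{SIAM J. Math. Anal.}, 39, (2007), 1070--1111.

\bibitem{CG}
M. Coles, S. Gustafson,
A degenerate edge bifurcation in the 1D linearized nonlinear Schr\"odinger equation,
\emph{Discrete Contin. Dyn. Syst.}, 36, (2016), 2991--3009; arXiv:1507.04098.

\bibitem{CM1}
S. Cuccagna, M. Maeda,
The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$,
arXiv:2404.14287.

\bibitem{CM2}
S. Cuccagna, M. Maeda,
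A note on the Fermi Golden Rule constant for the pure power NLS,
\emph{Rend. Istit. Mat. Univ. Trieste}, 57, (2025), Art. No. 10; arXiv:2405.01922.

\bibitem{Dei}
K. Deimling,
\emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{Mar}
Y. Martel,
Asymptotic stability of small standing solitary waves of the one-dimensional cubic-quintic Schr\"odinger equation,
arXiv:2312.11016.

\bibitem{Mel}
M. Melgaard,
On bound states for systems of weakly coupled Schr\"odinger equations in one space dimension,
\emph{J. Math. Phys.}, 43, (2002), 5365--5385.

\bibitem{Ria}
G. Rialland,
Asymptotic stability of solitons for near-cubic NLS equation with an internal mode,
arXiv:2404.13980.

\bibitem{Sim}
B. Simon,
The bound state of weakly coupled Schr\"odinger operators in one and two dimensions,
\emph{Ann. Physics}, 97, (1976), 279--288.

\bibitem{WW}
E. T. Whittaker, G. N. Watson,
\emph{A Course of Modern Analysis} (4th ed.), Cambridge University Press, 1927.

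\end{thebibliography}
\end{document}
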